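\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{cnstr}{Construction}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Recovery Thresholds and Sub-Packetization of Flexible Storage Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flexible storage code lets the decoder read fewer symbols from each node when more nodes respond. We show that flexibility can be obtained from a fixed code by changing the basis inside each node. Over a large enough field, this turns every linear MSR (minimum storage regenerating) code, with no increase in sub-packetization, into a universally decodable one: any prefixes of the nodes whose lengths add up to the file size determine the file. Over small fields, we construct flexible and universally decodable MSR codes with $\ell$ rows, any number $d$ of helpers, and sub-packetization $\ell s^{\lceil n/(s+1)\rceil}$, where $s=d-k+1$. The previous flexible codes have $d=n-1$ and sub-packetization $\ell s^n$. We also prove that every linear MSR code, flexible or not, has sub-packetization at least $s^{(k-1)/(2s)}$. This improves the bound $e^{\Omega(k/s)}$ of Alrabiah and Guruswami, and for $d=n-1$ it determines the optimal exponent asymptotically within a factor of two. Finally, when the locality divides $k$, we find the optimal recovery thresholds of flexible LRC (locally recoverable) codes.
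\end{abstract}

\section{Introduction}
The nodes of a storage system answer a read request at different speeds, and some do not answer at all. A decoder that waits for $k$ complete nodes discards whatever the other nodes have sent. Li, Wang, Lu and Jafarkhani \cite{LWLJ} studied codes that avoid this waste and still repair a failed node efficiently.

Consider $k\ell$ information symbols stored on $n$ nodes of $\ell$ symbols each. A \emph{flexible storage code} comes with tuples $(R_j,k_j,\ell_j)$, $1\le j\le a$, where
\begin{equation}\label{eq:tuples}
k_j\ell_j=k\ell,\qquad n\ge k_1>k_2>\dots>k_a=k,
\end{equation}
such that the first $\ell_j$ symbols of any $R_j$ nodes determine the information. The framework of \cite{LWLJ} builds such codes in layers: it lengthens the code in each layer and stores the additional parities in later layers. That paper asks for smaller fields, for smaller sub-packetization, and for codes that can use prefixes of unequal lengths.

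We address these questions with a different framework. To see the idea, take polynomials $f_1,f_2,f_3$ of degree at most $1$, and let each of four nodes store the values of
\begin{equation}\label{eq:example}
f_1+xf_2,\qquad f_2+xf_3,\qquad f_3
\end{equation}
at its own evaluation point. Up to an invertible map at each node, this is three copies of a $(4,2)$ Reed--Solomon code, so any two nodes suffice. The first two symbols of any three nodes also suffice. They determine the first two polynomials in \eqref{eq:example}, and if both are zero, then $f_1=x^2f_3$, which forces $f_1=f_2=f_3=0$. Each node holds the same information as before, so any repair scheme of the original code still works. Our results are as follows.

{\bf $\bullet$ A framework based on changes of basis.} For any linear code, we characterize the patterns of prefixes that can be made decodable over a large field (Theorem~\ref{thm:general}). In particular, every linear MSR code can be made universally decodable with the same sub-packetization. For codes with Vandermonde-type parity checks, flexibility needs no field extension (Theorem~\ref{thm:samefield}).

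{\bf $\bullet$ Flexible LRC codes.} For locality $r$ dividing $k$, the optimal thresholds are $R_a=k+k/r-1$ and $R_j=\max\{k_j,k+k/r\}$ for $j<a$ (Theorem~\ref{thm:LRC}). The thresholds in \cite{LWLJ} are $k_j+k_j/r-1$.

{\bf $\bullet$ Flexible MSR codes.} For $d$ helpers and $s=d-k+1\ge2$, we obtain sub-packetization $\ell s^{\lceil n/(s+1)\rceil}$ (Theorem~\ref{thm:MSR}). The field size is $O(s^2n)$ for flexible codes, whatever the tuples, and $O(s^2\ell^2n)$ for universally decodable codes. The array codes in \cite{LWLJ} have $d=n-1$, sub-packetization $\ell s^n$, and field size at least $tsn$, where $a\le t\le\ell$.

{\bf $\bullet$ A lower bound on the sub-packetization.} Every linear MSR code has sub-packetization at least $s^{\lceil (k-1)/s\rceil/2}$ (Theorem~\ref{thm:lower}). Hence, for $d=n-1$, the least sub-packetization $N^\ast$ of a universally decodable linear MSR code, over all finite fields, satisfies
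\begin{equation}\label{eq:sandwich}
\frac12\left\lceil\frac{k-1}{s}\right\rceil\le\log_sN^\ast\le\left\lceil\frac{k-1}{s+1}\right\rceil+1.
\end{equation}
We do not determine the exact constant in \eqref{eq:sandwich}.

{\bf Related work.} Without a repair requirement, fields of size about $n$ suffice both for flexible MDS codes \cite{HLKB,BR} and for universally decodable matrices \cite{GV}. Tamo, Ye and Barg \cite{TYB} decode from functions of the node contents. They consider random linear functions and polynomial combinations of Reed--Solomon codewords, which are the closest precedents of Theorems~\ref{thm:general} and~\ref{thm:samefield}. Their MSR codes also have a factor $(n-k)^n$ in the sub-packetization. LRC codes whose nodes hold MDS-coded symbols followed by a local parity appear in \cite{PD}.

For fixed MSR codes, Li, Wang, Hu and Ye \cite{LWHY} attain sub-packetization $s^{\lceil n/(s+1)\rceil}$ over fields of size about $sn+s2^{s-1}$. We follow them in reducing the MDS property to conditions on groups of $s+1$ nodes. Such groups go back to \cite{WTB}, and the form of our parity checks to \cite{YB}. We meet the local conditions by adapting the discrete integrals that Suyama and Yoshinaga \cite{SY} used for Shi arrangements. This handles all prefix lengths at once, and it removes the exponential term from the field size even for fixed codes. Other recent codes have sub-packetization $s^{\lceil n/2\rceil}$ over a smaller field \cite{LTS}, or improve on \cite{LWHY} in some ranges with bounded $k/s$ \cite{DW,WML}. Theorem~\ref{thm:general} applies to all of them.

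The best previous lower bound that we know for general linear MSR codes is
\begin{equation}\label{eq:AG}
\left(\frac{s^2}{s^2-s+1}\right)^{(k-1)/2},
\end{equation}
due to Alrabiah and Guruswami \cite{AG}. It is less than $e^{k/(2s)}$. Bounds of the form $s^{\Omega(k/s)}$ were known under the additional assumption of optimal access \cite{TWB,BVK}. Our proof uses the spaces of linear maps introduced in \cite{AG}, with a new measure of their size.

Section~\ref{sec:framework} develops the framework, and Section~\ref{sec:constructions} applies it to LRC and MSR codes. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:latency} discusses latency, and Section~\ref{sec:conclusion} lists what remains open.

\emph{Notation.} We write $[n]=\{1,\dots,n\}$. The field $\F$ is finite, $\F[x]_{<k}$ is the space of polynomials of degree less than $k$, and $\be_j$ is a unit vector.

\section{The framework for flexible codes}\label{sec:framework}
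We first define the codes. We then give a transformation that works for every linear code, and a second one that keeps the field.

An $(n,k,\ell)$ code is an $\F$-linear space, of dimension $k\ell L$, of $\ell\times n$ arrays with entries in $\F^L$. The columns are the nodes, and the \emph{sub-packetization} is $N=\ell L$. We take $L=1$ unless stated otherwise. Any code can be viewed in this way by splitting its entries. A code is MDS if any $k$ nodes determine the codeword.

\begin{defn}
A \emph{profile} is a vector $v\in\{0,\dots,\ell\}^n$. It is \emph{decodable} if the first $v_i$ entries of Node $i$, $i\in[n]$, determine the codeword. A code is \emph{flexible} with tuples $(R_j,k_j,\ell_j)$ satisfying \eqref{eq:tuples} if, for each $j$, every profile with $R_j$ coordinates equal to $\ell_j$ and the rest zero is decodable. It is a \emph{flexible MDS code} if $R_j=k_j$ for all $j$. It is \emph{universally decodable} if every profile with $\sum_iv_i=k\ell$ is decodable.
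\end{defn}

A universally decodable code is a flexible MDS code for all choices of tuples simultaneously.

Let $k<d<n$ and $s=d-k+1$. An MDS code is an \emph{MSR code with $d$ helpers} if each node can be computed from any $d$ other nodes, each sending $N/s$ linear functions of its content. This meets the cut-set bound \cite{DGWWR}. A \emph{flexible MSR code} is an MSR code that is also a flexible MDS code.

Two codes are \emph{equivalent} if one is obtained from the other by applying an invertible linear map $T_i$ to each Node $i$. A node can undo its own map, so equivalent codes have the same minimum distance, locality and repair bandwidth. The number of symbols that a helper reads during repair may differ.

{\bf Code overview.} We start from a fixed code with the desired repair property. We then choose the maps $T_i$ so that prefixes of different nodes overlap in information as little as possible. For $S\subseteq[n]$, let $\rho(S)$ be the dimension of the projection of the code onto the nodes in $S$.

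\begin{thm}\label{thm:general}
Let $\cC$ be an $(n,k,\ell)$ code. A profile $v$ that is decodable in some equivalent code satisfies
\begin{equation}\label{eq:cut}
\rho(S)+\sum_{i\notin S}v_i\ge k\ell\qquad\text{for all }S\subseteq[n].
\end{equation}
Conversely, let $\mathcal V$ be a set of profiles satisfying \eqref{eq:cut}. If $|\F|>|\mathcal V|+1$, there is an equivalent code in which all profiles of $\mathcal V$ are decodable.
\end{thm}

\begin{IEEEproof}
The symbols read from $S$ have rank at most $\rho(S)$, which gives \eqref{eq:cut}.

For the converse we use the defect form of Rado's theorem \cite{Rado,Perfect}: given finite sets of vectors $E_p$, $p\in I$, the largest number of independent vectors that can be chosen, at most one from each set, is
\[
\min_{J\subseteq I}\Big(\operatorname{rank}\bigcup_{p\in J}E_p+|I\setminus J|\Big).
\]
Fix $v\in\mathcal V$. For each $i$, take $v_i$ copies of the set of the $\ell$ coordinate functionals of Node $i$ on $\cC$. If $J$ involves exactly the nodes in $S$, the expression above is at least $\rho(S)+\sum_{i\notin S}v_i\ge k\ell$. So for some matrices $T_i$, not necessarily invertible, the symbols read under $v$ have rank $k\ell$.

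Now regard the entries of the $T_i$ as variables. Some $k\ell\times k\ell$ minor of the map from the information to the symbols read is then a nonzero polynomial $\Delta_v$. It has degree at most one in each variable. The nonzero polynomial $\prod_i\det T_i\prod_{v\in\mathcal V}\Delta_v$ has degree less than $|\F|$ in each variable, so it is nonzero at some point over $\F$.
\end{IEEEproof}

\begin{cor}\label{cor:free}
After extension to any field with more than $(N+1)^{n-1}+1$ elements, an MSR code with sub-packetization $N$ is equivalent to a universally decodable $(n,k,N)$ MSR code with the same number of helpers.
\end{cor}

\begin{IEEEproof}
Extending the field preserves ranks and linear repair schemes. For an MDS code, $\rho(S)=\min\{|S|,k\}N$. Hence \eqref{eq:cut} holds for every profile with sum $kN$, and there are at most $(N+1)^{n-1}$ of these.
\end{IEEEproof}

To avoid the field extension, we generalize \eqref{eq:example}.

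\begin{lem}\label{lem:reblock}
Let $k\ell=k'\ell'$ and $k\le k'$. Over any field, there is an $\ell'\times\ell$ polynomial matrix $M(x)$, with entries of degree at most $k'-k$, that maps $(\F[x]_{<k})^\ell$ bijectively onto $(\F[x]_{<k'})^{\ell'}$.
\end{lem}

\begin{IEEEproof}
Number rows and columns from $0$. Write the monomial basis of the target as $b_{jk'+t}=x^t\be_j$, $0\le t<k'$. Divide the indices into segments $I_m=\{mk,\dots,mk+k-1\}$, $0\le m<\ell$.

If $I_m\subseteq\{jk',\dots,jk'+k'-1\}$ for some $j$, let Column $m$ be $x^{mk-jk'}\be_j$. Its multiples by $1,\dots,x^{k-1}$ are the $b_p$, $p\in I_m$. Otherwise, $I_m$ contains $jk'-1$ and $jk'$ for exactly one $j$, and we let Column $m$ be $x^{k'-k}\be_{j-1}+\be_j$. Its multiple by $x^t$, $0\le t<k$, is $b_{jk'-k+t}+b_{jk'+t}$. Exactly one of these two indices is in $I_m$, and each element of $I_m$ occurs for one $t$.

Thus the images of the monomials can be indexed by $p$ so that each is $b_p$ or $b_p+b_{\sigma(p)}$, where $\sigma$ is a partial map with $\sigma(p)=p\pm k$. Suppose $\sigma$ has a cycle, with largest element $p+k$. Then $\sigma(p)=p+k$ and $\sigma(p+k)=p$. The first equality gives a multiple $jk'>p$ in the segment of $p$. The second gives a multiple $j'k'\le p+k$ in the next segment. These distinct multiples of $k'$ differ by less than $k$, which is impossible. So $\sigma$ has no cycle, and the map is triangular with unit diagonal in a suitable order.
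\end{IEEEproof}

\begin{lem}\label{lem:chain}
Let $\cD_j$ be an $(n,k_j,\ell_j)$ code with entries in $\F^L$ for $j\in[a]$, and let it be MDS for $j<a$. Suppose there are linear bijections $\cD_{j+1}\to\cD_j$ that act separately on each node. Then $\cD_a$ is equivalent to a code in which, for all $j<a$, the first $\ell_j$ entries of any $k_j$ nodes determine the codeword.
\end{lem}

\begin{IEEEproof}
Let $P_{j,i}$ be the matrix by which the composition $\cD_a\to\cD_j$ acts on Node $i$. It has full row rank $\ell_jL$, because a node of an MDS code takes every value. Its row space increases with $j$. Choose an invertible $T_i$ whose first $\ell_jL$ rows span this row space for every $j<a$. The first $\ell_j$ entries of the new Node $i$ determine Node $i$ of the image in $\cD_j$. Any $k_j$ nodes therefore determine that image, and hence the codeword.
\end{IEEEproof}

Call a list of linear operators $B_1,\dots,B_D$ on a vector space \emph{regular} if the equations
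\begin{equation}\label{eq:regular}
\sum_{j=1}^DB_j^tw_j=0,\qquad 0\le t<D,
\end{equation}
force $w_1=\dots=w_D=0$. That is, their block Vandermonde matrix is invertible.

\begin{thm}\label{thm:samefield}
Let $A_1,\dots,A_n$ be operators on $\F^L$ such that every sublist is regular, and put
\[
\cC_k=\Big\{(c_1,\dots,c_n)\in(\F^L)^n:\ \sum_iA_i^tc_i=0,\ 0\le t<n-k\Big\}.
\]
For any tuples satisfying \eqref{eq:tuples}, the code $\cC_k^\ell$, whose $\ell$ rows are arbitrary words of $\cC_k$, is equivalent over $\F$ to a flexible MDS code.
\end{thm}

\begin{IEEEproof}
By regularity, $\cC_1\subset\dots\subset\cC_n$ are MDS codes and $\dim\cC_t=tL$. Let $x$ act by $xc=(A_1c_1,\dots,A_nc_n)$. If $0\ne c\in\cC_1$, then $\sum_iA_i^{n-1}c_i\ne0$, since the whole list is regular. Hence $x^tc\in\cC_{t+1}\setminus\cC_t$ for $1\le t<n$. Counting dimensions gives $\cC_{t+1}=\cC_t\oplus x^t\cC_1$. So $f\otimes c\mapsto f(x)c$ is an isomorphism $\F[x]_{<t}\otimes\cC_1\to\cC_t$ for every $t\le n$.

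Consequently, the matrix $M(x)$ of Lemma~\ref{lem:reblock} for the pairs $(k_{j+1},\ell_{j+1})$ and $(k_j,\ell_j)$ defines a bijection $\cC_{k_{j+1}}^{\ell_{j+1}}\to\cC_{k_j}^{\ell_j}$. It acts on Node $i$ by $M(A_i)$, and Lemma~\ref{lem:chain} applies.
\end{IEEEproof}

\section{Constructions}\label{sec:constructions}
We now apply the framework to codes with few helpers and to codes with minimum repair bandwidth.

\subsection{Flexible LRC}
A code has \emph{locality} $r$ if each node is a function of at most $r$ other nodes. Assume $r\mid k$ and $(r+1)\mid n$, and put
\[
k^\ast=k+\frac kr\le n,\qquad \ell^\ast=\frac{r\ell}{r+1},
\]
so that $k^\ast\ell^\ast=k\ell$.

We recall the codes of Tamo and Barg \cite{TB}. Take $n$ distinct points of $\F$, divided into groups of size $r+1$, and a polynomial $h$ of degree $r+1$ that is constant on each group. The code consists of the evaluations of
\[
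\cP=\bigoplus_{0\le t<k/r}h^t\,\F[x]_{<r}.
\]
On each group, a member of $\cP$ agrees with a polynomial of degree less than $r$, which gives locality $r$. Its degree is at most $k^\ast-2$, so any $k^\ast-1$ nodes determine it.

{\bf Code overview.} We mix $\ell$ codewords so that the first $\ell^\ast$ rows form an MDS code. All local redundancy then lies in the remaining rows, which a decoder with many available nodes does not read.

\begin{exa}
Let $(n,k,\ell,r)=(12,4,3,2)$. Use the nonzero points of $GF(13)$ and $h=x^3$, so that $\cP$ is spanned by $1,x,x^3,x^4$. Store \eqref{eq:example} with $f_1,f_2,f_3\in\cP$. Any $5$ whole nodes suffice. The first two rows have degree at most $5$, so any $6$ nodes determine them. If both are zero, then $f_3,xf_3,x^2f_3\in\cP$, which forces $f_3=0$ and hence $f_1=f_2=0$. Thus $(R_1,R_2)=(6,5)$. For the same parameters, the example in \cite{LWLJ} has $(R_1,R_2)=(8,5)$ over $GF(16)$.
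\end{exa}

\begin{thm}\label{thm:LRC}
Every flexible code with locality $r$ satisfies
\begin{equation}\label{eq:LRC}
R_a\ge k^\ast-1,\qquad R_j\ge\max\{k_j,k^\ast\}\quad(j<a).
\end{equation}
All these bounds are attained by a code equivalent to $\ell$ copies of a Tamo--Barg code. If $(r+1)\mid\ell$, its field is unchanged. Otherwise, any extension field with more than $a2^n+1$ elements suffices.
\end{thm}

\begin{IEEEproof}
Lower bound: Counting symbols gives $R_j\ge k_j$. For the rest we use the greedy argument of \cite{GHSY}. Starting from the empty set, repeat $k/r-1$ times: mark a node outside the current set, and add it together with its helpers. The result has at most $k^\ast-r-1$ nodes. Enlarge it to $k^\ast-2$ nodes. The marked nodes can be computed, in the order of marking, from the $k-1$ unmarked ones. So this set has rank at most $(k-1)\ell$, and $R_a\ge k^\ast-1$. Adding $\ell_j<\ell$ symbols of one more node leaves the rank below $k\ell$. Hence $R_j\ge k^\ast$ for $j<a$.

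Construction for $(r+1)\mid\ell$: Lemma~\ref{lem:reblock} gives a matrix that maps $(\F[x]_{<r})^\ell$ bijectively onto $(\F[x]_{<r+1})^{\ell^\ast}$. Since
\[
\F[x]_{<k^\ast}=\bigoplus_{0\le t<k/r}h^t\,\F[x]_{<r+1},
\]
the same matrix maps $\cP^\ell$ bijectively onto $(\F[x]_{<k^\ast})^{\ell^\ast}$. Continue with Lemma~\ref{lem:reblock} through the spaces $(\F[x]_{<k_j})^{\ell_j}$ with $k_j>k^\ast$, in increasing order of $k_j$. After evaluation, these maps act separately on each node, and their images are MDS codes. Lemma~\ref{lem:chain} gives $R_j=k_j$ when $k_j\ge k^\ast$. It also shows that the first $\ell^\ast$ symbols of any $k^\ast$ nodes suffice. This gives $R_j=k^\ast$ when $k<k_j<k^\ast$, because then $\ell_j>\ell^\ast$.

Construction for general $\ell$: The space $\cP$ contains a polynomial of every degree below $k^\ast$ that is not congruent to $r$ modulo $r+1$. Those of degree less than $t$ are independent on any $t$ points. So any $t$ nodes of the $\ell$ copies have rank at least $\min\{k\ell,t\ell^\ast\}$. Let $R_j=\max\{k_j,k^\ast\}$. If $S$ contains $t$ of the $R_j$ nodes that are read, the left side of \eqref{eq:cut} is at least
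\[
\min\{k\ell,t\ell^\ast\}+(R_j-t)\ell_j\ge\min\{k\ell,R_j\ell^\ast,R_j\ell_j\}=k\ell.
\]
Theorem~\ref{thm:general} applies, with at most $a2^n$ profiles.

In both cases, equivalence preserves the locality and the threshold $R_a=k^\ast-1$.
\end{IEEEproof}

\begin{rem}
The definition in \cite{LWLJ} requires locality for whole nodes, as ours does. In the construction given there, each row is also locally repairable by itself. Giving up this additional property is what permits the smaller thresholds.
\end{rem}

\subsection{Flexible MSR codes}
Fix $k<d<n$, and put
\[
s=d-k+1,\qquad G=\lceil n/(s+1)\rceil,\qquad \bar n=(s+1)G,\qquad L=s^G.
\]

{\bf Code overview.} The nodes are divided into groups of at most $s+1$, and each group acts on its own tensor factor of $\F^L$. The rows of a node use operators with the same eigenvectors and different eigenvalues. The eigenvectors provide optimal repair, and the eigenvalues are chosen for decoding.

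\begin{cnstr}\label{cnstr:MSR}
Let $U=\{z\in\F^{\{0,\dots,s\}}:\sum_bz_b=0\}$, and identify $\F^L$ with $U^{\otimes G}$. For each $b$, the vectors $\be_c-\be_b$, $c\ne b$, form a basis of $U$. Choose elements
\[
\lambda_{g,b,c,m}\in\F,\qquad g\in[G],\quad b,c\in\{0,\dots,s\},\ b\ne c,\quad m\in[\ell],
\]
and define operators on $U$ by
\[
B_{g,b,m}(\be_c-\be_b)=\lambda_{g,b,c,m}(\be_c-\be_b),\qquad c\ne b.
\]
Label the nodes by any $n$ of the pairs $i=(g,b)$. Let $A_{i,m}$ act as $B_{g,b,m}$ on the $g$-th factor and as the identity on the others. Node $i$ stores $C_{i,\ell},C_{i,\ell-1},\dots,C_{i,1}\in\F^L$, in this order, subject to
\begin{equation}\label{eq:checks}
\sum_i\sum_{m=1}^\ell A_{i,m}^tC_{i,m}=0,\qquad 0\le t<(n-k)\ell.
\end{equation}
\end{cnstr}

\noindent{\bf Condition 1.} The $s\ell\bar n$ elements $\lambda_{g,b,c,m}$ are distinct. Moreover, for each $g$ and all $u_0,\dots,u_s\in\{0,\dots,\ell\}$, the list of the $B_{g,b,m}$ with $m\le u_b$ is regular.

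This imposes $(\ell+1)^{s+1}$ requirements on each group. The next lemma gives a family of eigenvalues for which all of them follow from distinctness.

\begin{lem}\label{lem:local}
Condition 1 can be satisfied whenever $|\F|>2s^2\ell^2\bar n$. For $\ell=1$, it can also be satisfied whenever $|\F|\ge s\bar n+s2^s$.
\end{lem}

\begin{IEEEproof}
1) [Eigenvalues.] Assume the first bound, and let $\theta$ be a primitive element. Its order exceeds $2\ell(s+1)$. We treat the groups in turn and omit the index $g$. Put
\[
\omega_b=\theta^{2\ell b},\qquad x_b(y)=\omega_by+\beta_b,
\]
with $\beta_b\in\F$ to be chosen. Let $\lambda_{b,c,m}$ be the solution $y$ of
\begin{equation}\label{eq:points}
x_c(y)=\theta^\mu x_b(y),\qquad
\mu=\begin{cases}m,&b<c,\\ m-1,&b>c.\end{cases}
\end{equation}
For a pair $b<c$, the elements $\lambda_{b,c,m}$ and $\lambda_{c,b,m}$ together are
\[
\frac{\theta^\mu\beta_b-\beta_c}{\omega_c-\theta^\mu\omega_b},\qquad -\ell<\mu\le\ell.
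\]
For fixed $c$, the denominators are nonzero and distinct as $b<c$ and $\mu$ vary. Choose $\beta_0,\dots,\beta_s$ successively. The choice of $\beta_c$ creates at most $2s\ell$ elements, which are affine functions of $\beta_c$ with distinct nonzero slopes. A coincidence between one of them and another element, old or new, excludes one value of $\beta_c$. At most $2s\ell\cdot s\ell\bar n$ values are excluded, so all elements of all groups can be made distinct.

2) [Reduction to polynomials.] Fix $u$, and put $D=\sum_bu_b$ and $I=\{b:u_b\ge1\}$. We may assume $D\ge1$. Write a solution of \eqref{eq:regular} as $w_{b,m}=\sum_{c\ne b}\gamma_{b,c,m}(\be_c-\be_b)$. Then
\[
\Lambda(f)=\sum_{b\in I}\ \sum_{m\le u_b}\ \sum_{c\ne b}\gamma_{b,c,m}\,(f_c-f_b)(\lambda_{b,c,m})
\]
is zero for every vector $f=(f_0,\dots,f_s)$ of polynomials of degree less than $D$. If $c\notin I$, the component $f_c$ is evaluated at just $D$ distinct points, so $\gamma_{b,c,m}=0$ for all $b,m$. We may therefore regard $\Lambda$ as a functional on $\F[y]^I$.

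Call $f\in\F[y]^I$ \emph{compatible} if $f_b$ and $f_c$ agree at $\lambda_{b,c,m}$ for all distinct $b,c\in I$ and $m\le u_b$. Steps 3 and 4 show that every vector in $\F^I$ is the coefficient of $y^D$ in a compatible vector of degree at most $D$. Polynomial multiples of compatible vectors lie in the kernel of $\Lambda$, and subtracting them reduces any $f$ to degree less than $D$. Hence $\Lambda=0$. Since the points are distinct, all $\gamma_{b,c,m}$ are then zero, as required.

3) [Compatible vectors.] For $p\in I$, define
\[
Q_p(y,z)=\prod_{b\in I}\prod_{e=0}^{u_b-2}(z-\theta^ex_b)
\prod_{b\in I,\,b<p}(z-\theta^{u_b-1}x_b)
\prod_{b\in I,\,b>p}(z-\theta^{-1}x_b).
\]
It has $D-1$ linear factors. Obtain $F_p$ from $zQ_p$ by dividing the coefficient of $z^e$ by $1-\theta^e$, which is nonzero for $1\le e\le D$. Then $F_p$ has total degree $D$, and
\begin{equation}\label{eq:difference}
F_p(y,z)-F_p(y,\theta z)=zQ_p(y,z).
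\end{equation}
We claim that $f_b(y)=F_p(y,x_b(y))$ defines a compatible vector. At $y=\lambda_{b,c,m}$, equations \eqref{eq:points} and \eqref{eq:difference} give
\[
f_b-f_c=\sum_{e=0}^{\mu-1}\theta^ex_b\,Q_p(y,\theta^ex_b).
\]
The terms with $e\le u_b-2$ vanish. The only other possibility is $e=u_b-1$, which requires $b<c$ and $\mu=u_b$. If $b<p$, this term vanishes by the second product in $Q_p$. If $b\ge p$, then $c>p$ and $\theta^{u_b-1}x_b=\theta^{-1}x_c$, so it vanishes by the third product.

4) [Leading coefficients.] Define $\bar Q_p(z)$ and $\bar F_p(z)$ in the same way, with $\omega_b$ in place of $x_b$. The coefficient of $y^D$ in the vector of Step 3 is $(\bar F_p(\omega_b))_{b\in I}$. The vector $(y^D,\dots,y^D)$ is also compatible. So it suffices to show that evaluation at the $\omega_b$ maps the span $\mathcal F$ of $1$ and the $\bar F_p$ onto $\F^I$.

The elements $\theta^e\omega_b$, $-1\le e<\ell$, are distinct. Hence $\bar Q_p(\theta^{-1}\omega_b)$ is zero for $b>p$ and nonzero for $b=p$, where $b,p\in I$. The $\bar Q_p$ are thus independent, and $\dim\mathcal F=|I|+1$ by \eqref{eq:difference}. Suppose $\bar F\in\mathcal F$ vanishes at every $\omega_b$, $b\in I$. By \eqref{eq:difference} and the first product in $\bar Q_p$, it vanishes at all $D$ points $\theta^e\omega_b$, $0\le e<u_b$. As $\deg\bar F\le D$, such polynomials form a space of dimension at most one. The evaluation map therefore has rank $|I|$.

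5) [The second bound.] Here we use the counting method of \cite{LWHY}. Let $\ell=1$, and regard the eigenvalues as variables. In the unknowns $\gamma_{b,c,1}$, the determinant of \eqref{eq:regular} has degree at most $s$ in each variable. It is a nonzero polynomial, since setting $\lambda_{b,c,1}=\lambda_b$ gives scalar operators and an ordinary Vandermonde system. Each variable occurs in at most $2^s$ determinants. The product of all determinants and all pairwise differences has degree at most $s2^s+s\bar n-1$ in each variable, so it is nonzero at some point over $\F$.
\end{IEEEproof}

Next, we pass from one group to several.

\begin{lem}\label{lem:global}
For each factor of $W_1\otimes\dots\otimes W_G$, take a regular list of operators on that factor. Suppose that all their eigenvalues, counted with multiplicity on the respective factors, lie in $\F$ and are distinct. Then the combined list, acting on the tensor product, is regular.
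\end{lem}

\begin{IEEEproof}
We use induction on $G$. Let $B_1,\dots,B_D$ be the list on $W_1$, and let $B'_1,\dots,B'_{D'}$ be the combined list on the other factors. By regularity, there is a matrix polynomial $P(x)=\sum_{e=0}^DP_ex^e$, with $P_D$ the identity, such that $\sum_eP_eB_j^e=0$ for all $j$. Each of the $D\dim W_1$ eigenvalues of the $B_j$ is a root of $\det P(x)$. By degree, there are no other roots.

Suppose that
\[
\sum_j(B_j^t\otimes 1)w_j+\sum_j(1\otimes B_j'^{\,t})w'_j=0,\qquad 0\le t<D+D'.
\]
For $t<D'$, multiply Equation $t+e$ by $P_e\otimes1$ and sum over $e$. This gives
\[
\sum_j(1\otimes B_j'^{\,t})\tilde w_j=0,\qquad
\tilde w_j=\Big(\sum_eP_e\otimes B_j'^{\,e}\Big)w'_j.
\]
By induction, all $\tilde w_j$ are zero. Each $B'_j$ is diagonalizable. On the part belonging to an eigenvalue $\lambda$, the operator in parentheses acts as the invertible matrix $P(\lambda)$. Hence $w'_j=0$. The first $D$ equations now give $w_j=0$.
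\end{IEEEproof}

\begin{thm}\label{thm:MSR}
For all $k<d<n$ and $\ell\ge1$, the following $(n,k,\ell)$ MSR codes with $d$ helpers and entries in $\F^L$, $L=s^{\lceil n/(s+1)\rceil}$, exist.

1) A universally decodable code, whenever $|\F|>2s^2\ell^2\bar n$.

2) A flexible MSR code with any tuples satisfying \eqref{eq:tuples}, whenever $|\F|\ge\min\{2s^2\bar n+1,\ s\bar n+s2^s\}$.
\end{thm}

\begin{IEEEproof}
1) Use Construction~\ref{cnstr:MSR} with the eigenvalues of Lemma~\ref{lem:local}.

Decoding: Let $\sum_iv_i=k\ell$. The unread entries are the $C_{i,m}$ with $m\le\ell-v_i$, and there are $(n-k)\ell$ of them. Their operators form a regular list by Condition 1 and Lemma~\ref{lem:global}. So \eqref{eq:checks} has full rank and determines them. The code has dimension $k\ell L$ and is universally decodable.

Repair: Suppose Node $(g,b)$ fails. Let $\pi:U^{\otimes G}\to U^{\otimes(G-1)}$ apply the functional $z\mapsto z_b$ to the $g$-th factor. Each helper $i$ sends $\pi C_{i,m}$, $m\in[\ell]$, which amounts to $\ell L/s$ symbols. Apply $\pi$ to \eqref{eq:checks}. There are three kinds of terms.
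\begin{itemize}
\item For a node $i$ outside Group $g$, we get $A_{i,m}^t\pi C_{i,m}$, with $A_{i,m}$ acting on the remaining factors.
\item For $i=(g,b')$ with $b'\ne b$, we get $\lambda_{g,b',b,m}^t\,\pi C_{i,m}$. Indeed, $\be_b-\be_{b'}$ is the only basis eigenvector whose $b$-th coordinate is nonzero.
\item For the failed node, write $C_{i,m}=\sum_{c\ne b}(\be_c-\be_b)\otimes w_{c,m}$, with the $g$-th factor written first. We get $-\sum_{c\ne b}\lambda_{g,b,c,m}^tw_{c,m}$.
\end{itemize}
The terms of the helpers are known. The unknowns are the $s\ell$ vectors $w_{c,m}$ and the $(n-1-d)\ell$ vectors $\pi C_{i,m}$ of the nodes not contacted. Their number is $(n-k)\ell$, which is the number of equations. Their operators consist of a regular list from each of the other groups, and of distinct scalars. Regard the scalars as a regular list on an additional one-dimensional factor. Lemma~\ref{lem:global} then shows that the solution is unique, so the failed node is recovered.

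2) Take Construction~\ref{cnstr:MSR} with one row. Condition 1 can be satisfied by Lemma~\ref{lem:local}. Every sublist of the $A_{i,1}$ is then regular by Lemma~\ref{lem:global}, and the argument above shows that the code is MSR. Apply Theorem~\ref{thm:samefield} to $\ell$ copies of it.
\end{IEEEproof}

For instance, let $(n,k,d)=(14,10,13)$, with $(k_1,\ell_1)=(12,5)$ and $(k_2,\ell_2)=(10,6)$. The array code of \cite{LWLJ} has sub-packetization $6\cdot4^{14}$. Theorem~\ref{thm:MSR} gives $6\cdot4^3=384$, over $GF(2^7)$ for a flexible code and over $GF(2^{15})$ for a universally decodable one.

\section{A lower bound on the sub-packetization}\label{sec:lower}
We now show that the sub-packetization cannot be reduced much further. The bound does not assume flexibility or optimal access, and it holds over every field.

\begin{thm}\label{thm:lower}
An MSR code with $d$ helpers, $s=d-k+1\ge2$, and sub-packetization $N$ satisfies
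\[
N^2\ge s^{\lceil(k-1)/s\rceil}.
\]
\end{thm}

Keeping only $d+1$ nodes, we may assume $n=d+1$ and $s=n-k$. We use the following reduction of Tamo, Wang and Bruck \cite{TWB}, in the form given in \cite[Definition 2 and Proposition 2]{AG}.

\begin{prop}\label{prop:family}
Suppose there is a linear MSR code with $n-1$ helpers, $s=n-k$, and sub-packetization $N$. Then $V=\F^N$ has subspaces $H_1,\dots,H_{k-1}$ of dimension $N/s$ and invertible linear maps $\Phi_{t,p}$, $t\in[k-1]$, $0\le p<s$, such that
\[
V=\bigoplus_{p=0}^{s-1}\Phi_{t,p}H_t,\qquad \Phi_{t,p}H_i=H_i\quad(i\ne t).
\]
\end{prop}

As in \cite{AG}, let $\cA_t$ be the space of linear maps $\phi:V\to V$ with $\phi H_i\subseteq H_i$ for all $i\le t$. The bound \eqref{eq:AG} comes from the decrease of $\dim\cA_t$ with $t$. This decrease can be slow, because the constraint for $H_t$ does not affect the maps that vanish on $H_t$. On the other hand, the space of restrictions to $H_t$ shrinks by a factor of at least $s$. To keep track of this, define
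\[
f_t(S)=\dim\{\phi|_S:\phi\in\cA_t\}
\]
for every subspace $S\subseteq V$.

\begin{lem}\label{lem:step}
For all subspaces $S,S'\subseteq V$ and $t\in[k-1]$,
\begin{align}
f_t(S+S')+f_t(S\cap S')&\le f_t(S)+f_t(S'),\label{eq:submodular}\\
f_t(S)+(s-1)f_t(S\cap H_t)&\le f_{t-1}(S).\label{eq:step}
\end{align}
\end{lem}

\begin{IEEEproof}
Let $K(S)=\{\phi\in\cA_t:\phi S=0\}$, which has codimension $f_t(S)$ in $\cA_t$. We have $K(S+S')=K(S)\cap K(S')$ and $K(S\cap S')\supseteq K(S)+K(S')$. This gives \eqref{eq:submodular}.

Put $W=S\cap H_t$. Restricting further from $S$ to $W$ shows that, for $\tau\in\{t-1,t\}$,
\[
f_\tau(S)=f_\tau(W)+\dim\{\phi|_S:\phi\in\cA_\tau,\ \phi W=0\}.
\]
Since $\cA_t\subseteq\cA_{t-1}$, the last term for $\tau=t-1$ is at least as large as for $\tau=t$. It remains to show that $f_{t-1}(W)\ge sf_t(W)$. For each $p$, the space $\Phi_{t,p}\cA_t$ lies in $\cA_{t-1}$. Its restrictions to $W$ form a space of dimension $f_t(W)$, and they take values in $\Phi_{t,p}H_t$. These $s$ target spaces form a direct sum, so the $s$ spaces of restrictions do as well.
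\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
For each $t$ we define a chain of subspaces $V_t^j$, $j\in\mathbb Z$, decreasing in $j$. Let $V_0^j=V$ for $j\le0$ and $V_0^j=0$ for $j>0$, and set
\[
V_t^j=V_{t-1}^j+(V_{t-1}^{j-1}\cap H_t).
\]
Then $V_t^j=V$ for $j\le0$ and $V_t^j=0$ for $j>t$. If the $H_i$ were coordinate subspaces, $V_t^j$ would be spanned by the coordinates lying in at least $j$ of $H_1,\dots,H_t$.

Fix $t$, and put $W^j=V_{t-1}^j\cap H_t$. The subspaces $V_{t-1}^j$ and $W^{j-1}$ have sum $V_t^j$ and intersection $W^j$.

1) [The last chain is long.] We have
\[
\dim V_t^j=\dim V_{t-1}^j+\dim W^{j-1}-\dim W^j.
\]
Summing over $j\ge1$ shows that $\sum_{j\ge1}\dim V_t^j$ grows by $\dim W^0=N/s$ at each step. Hence
\[
\sum_{j\ge1}\dim V_{k-1}^j=\frac{(k-1)N}{s}.
\]
Each term is at most $N$, and the chain is decreasing. So $V_{k-1}^j\ne0$ for all $j\le J$, where $J=\lceil(k-1)/s\rceil$.

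2) [A weighted sum does not increase.] Define the convergent sum
\[
\Psi_t=\sum_{j\in\mathbb Z}s^jf_t(V_t^j).
\]
Using \eqref{eq:submodular}, a shift of the index, and \eqref{eq:step}, we obtain
\begin{align*}
\Psi_t&\le\sum_js^j\big(f_t(V_{t-1}^j)+f_t(W^{j-1})-f_t(W^j)\big)\\
&=\sum_js^j\big(f_t(V_{t-1}^j)+(s-1)f_t(W^j)\big)\le\Psi_{t-1}.
\end{align*}

3) [Comparison.] The space $\cA_0$ contains all linear maps, so $\Psi_0=N^2\sum_{j\le0}s^j$. The space $\cA_{k-1}$ contains the identity, so $f_{k-1}(V_{k-1}^j)\ge1$ for $j\le J$. Therefore
\[
s^J\sum_{j\le0}s^j\le\Psi_{k-1}\le\Psi_0=N^2\sum_{j\le0}s^j,
\]
and $N^2\ge s^J$.
\end{IEEEproof}

Theorem~\ref{thm:lower} gives the left side of \eqref{eq:sandwich}. The right side follows from Theorem~\ref{thm:MSR} with $\ell=1$ and Corollary~\ref{cor:free}, since $n=k+s$.

\begin{rem}
For $k\ge2$, the bound is stronger than \eqref{eq:AG} for every $s\ge2$. For $s=2$ we have $\sqrt2>4/3$. For $s\ge3$ we have $s^{1/s}>1+1/s>s^2/(s^2-s+1)$. The difference is most visible when $d=n-1$ and the rate $R=k/n$ is fixed. Then \eqref{eq:AG} stays bounded as $n$ grows, whereas Theorem~\ref{thm:lower} gives $N=\Omega\big(n^{R/(2-2R)}\big)$. Thus the degree of any polynomial sub-packetization must grow as the rate tends to one.
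\end{rem}

\section{Latency}\label{sec:latency}
Suppose each node sends its entries in order, and Node $i$ has delivered $v_i(\tau)$ entries by time $\tau$. No $(n,k,\ell)$ code can be decoded before $\sum_iv_i(\tau)\ge k\ell$, and a universally decodable code can be decoded at exactly that time. The MSR codes of Corollary~\ref{cor:free} and of Part 1 of Theorem~\ref{thm:MSR} therefore have the least possible download latency among codes with the same entry size. This holds for every realization of the delays.

For LRC codes, consider the disk model of \cite{LWLJ}. The positioning times are independent and uniform on $[0,t_{\rm pos}]$, and each symbol takes time $t_{\rm trans}$ to transfer. The expected time to collect $\ell_j$ symbols from $R_j$ nodes is
\[
\frac{R_j}{n+1}t_{\rm pos}+\ell_jt_{\rm trans}.
\]
For every tuple with $k_j\ge k^\ast$, Theorem~\ref{thm:LRC} lowers this time by $(k_j/r-1)t_{\rm pos}/(n+1)$.

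\section{Conclusion}\label{sec:conclusion}
Changing the basis inside each node makes a storage code flexible and preserves its locality and repair bandwidth. This gives optimal thresholds for flexible LRC codes. It also shows that, over large fields, universally decodable MSR codes and fixed MSR codes have the same least sub-packetization. For $d=n-1$ and $k\ge2$, that value is $s^{\Theta(n/s)}$.

Three questions are left open. First, Alrabiah and Guruswami \cite{AG} conjecture that $k\le(s+1)\log_sN+O(1)$. We prove only $k\le2s\log_sN+1$, which removes the factor $\log s$ from the earlier gap but leaves a factor $2s/(s+1)$. Second, our universally decodable MSR codes over small fields are read in entries of $L$ symbols, and for prefixes of arbitrary length we need the large field of Corollary~\ref{cor:free}. Third, we have not treated the flexible partial MDS codes of \cite{LWLJ}, in which single symbols may also fail.

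\end{document}
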